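\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\RM}{\operatorname{RM}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}

\title{Ranked quasi-Frobenius groups of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zamour proved that a connected ranked quasi-Frobenius group of even degree and odd type is $\PGL_2(K)$, provided its Borel subgroups are generous. We give a short proof based on a product of conjugacy classes modelled on the spherical Pythagorean theorem. It needs no coordinatisation theorem, no theory of soluble groups and no classification of $BN$-pairs. It does not use the hypothesis on Borel subgroups either, so it also proves the $A_1$ conjecture of Deloro and Wiscons.
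\end{abstract}

\section{Introduction}

The smallest simple algebraic group over an algebraically closed field $K$ is $\PGL_2(K)$, and recognising it is a basic problem about ranked groups (groups of finite Morley rank). Its diagonal torus has index two in its normaliser and meets its other conjugates trivially. The rotations about a fixed axis behave in the same way in $\SO_3(\mathbb R)$. We use the terminology of \cite{Z} for this situation, and \cite{BN} as our reference on ranked groups.

\begin{definition}
A pair of groups $C<G$ is a \emph{quasi-Frobenius group} if $[N_G(C):C]$ is finite and $C\cap C^g=1$ whenever $g\notin N_G(C)$. It has \emph{even degree} if that index is even. A ranked group has \emph{odd type} if it has involutions but no infinite elementary abelian $2$-subgroup.
\end{definition}

The $A_1$ conjecture of Deloro and Wiscons \cite{DW} predicts that these properties characterise $\PGL_2(K)$ among connected ranked groups. We prove this statement.

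\begin{theorem}\label{main}
Let $G$ be a connected ranked group of odd type, and let $C$ be a definable subgroup such that $C<G$ is a quasi-Frobenius group of even degree. Then $G\simeq\PGL_2(K)$ for a definable algebraically closed field $K$ of characteristic different from $2$.
\end{theorem}

Zamour's central result \cite[Th\'eor\`eme 1.0.6]{Z} is Theorem \ref{main} with the extra hypothesis that Borel subgroups are generous, meaning that the conjugates of each one cover a generic subset of $G$. His proof starts from a product of two involutions lying in no conjugate of $C$. Such an element exists by \cite[Theorem A]{DW}, which rests on the coordinatisation of a projective geometry. He then obtains a Borel subgroup properly containing $C$, which he calls \emph{strongly standard}. He analyses it with Carter subgroups and Zilber's field theorem, counts involutions in its cosets, and concludes with the theorems of \cite{DMT,Wis} on split $BN$-pairs.

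Alt\i nel, Corredor and Deloro \cite{ACD} shortened the middle of this argument and extended it to odd degree when $C$ is soluble. Their proof starts from a strongly standard Borel subgroup, and it retains the soluble analysis, the count of involutions and the $BN$-pair. They list the $A_1$ conjecture as open, and we know of no later solution.

Our proof takes a different route. Multiplying two rotations with perpendicular axes defines an operation on conjugacy classes. A few lines of computation with involutions show that it is commutative, associative and cancellative where this makes sense (\S\ref{product}). Because generic sets meet, some multiplication can be undone by another. This produces an abelian subgroup $A$ normalised by all of $C$ (\S\ref{borel}). The projective line is then the coset space $G/AC$ (\S\ref{classification}).

Beyond basic properties of rank and degree, we use only the three facts in \S\ref{facts}. All three are also used in \cite{Z}, and no result of \cite{Z} or \cite{ACD} is assumed. The lemmas of \S\ref{involutions} are essentially known, and are proved and credited there. Computing with involutions as reflections goes back to Bachmann's school \cite{Ba}, and the three-dimensional picture that guides us is that of \cite{DW}.

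\section{Preliminaries}

\subsection{General facts}\label{facts}

We write $\RM$ for the rank and $x^g$ for $g^{-1}xg$. ``Definable'' includes ``interpretable''. A definable subset of $X$ is \emph{generic} if it has the same rank as $X$. If $X$ has Morley degree $1$, the intersection of two generic subsets is generic. Connected groups, their definable homogeneous spaces, and products of sets of Morley degree $1$ all have Morley degree $1$. An injective definable endomorphism of a ranked group is surjective, since it preserves rank and Morley degree.

\begin{fact}[{\cite{BBC}; \cite[IV, Corollary 4.18]{ABC}}]\label{centraliser}
In a nontrivial connected ranked group, every element has an infinite centraliser.
\end{fact}

\begin{fact}[{\cite[Proposition 1 and its proof]{DW}}]\label{local}
Let $C<G$ be as in Theorem \ref{main}, with $C$ connected. Then $N_G(C)=C\rtimes\langle k\rangle$ for an involution $k$ inverting $C$. The group $C$ has exactly one involution, and all involutions of $G$ are conjugate.
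\end{fact}

\begin{fact}[{Macintyre; \cite[Theorem 8.1]{BN}}]\label{macintyre}
An infinite ranked field is algebraically closed.
\end{fact}

\subsection{Involutions and toral elements}\label{involutions}

\textit{From now on, $C<G$ satisfies the hypotheses of Theorem \ref{main}. We put $N=N_G(C)$ and $c=\RM(C)$.}

We first recall why $C$ is connected, as observed in \cite{Z}. It is nontrivial because $G$ is infinite. For $1\ne x\in C$ we have $C_G(x)\le N$, so $c>0$ by Fact \ref{centraliser}. If $C\neq C^\circ$, the conjugates of $C^\circ\setminus\{1\}$ and those of $C\setminus C^\circ$ cover two disjoint sets of rank $\RM(G/N)+c=\RM(G)$, which is impossible.

Thus Fact \ref{local} applies. The group $C$ is abelian, and it is $2$-divisible because squaring has finite kernel.

\begin{notation}
Let $I$ be the set of involutions of $G$, and let $i$ be the involution of $C$. For $p\in I$, let $C_p$ be the conjugate of $C$ containing $p$, and put
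\[N_p=N_G(C_p)=C_G(p),\qquad L_p=N_p\setminus C_p.\]
An element of $G$ is \emph{toral} if it lies in some $C_p$.
\end{notation}

The set $L_p$ is a coset of $C_p$ whose elements invert $C_p$. It consists of the involutions other than $p$ that commute with $p$. In particular, $q\in L_p$ if and only if $p\in L_q$, and every element of $N_p$ is toral.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] A non-toral element commutes with no nontrivial toral element.
\item[(b)] For $p,q,k\in I$ with $p\ne q$, we have $pq\in C_k$ if and only if $k\in L_p\cap L_q$. In particular, $|L_p\cap L_q|\le1$.
\item[(c)] The group $C_p$ acts transitively on $L_p$ by conjugation. Two elements of $C_p$ are conjugate in $G$ if and only if they are equal or mutually inverse.
\item[(d)] A non-toral element has exactly one square root in $G$.
\item[(e)] If an involution $p$ inverts a non-toral element $u$, then it inverts $A=C_G(u)$. Moreover $A$ is abelian, and $C_G(v)=A$ for all $v\in A\setminus\{1\}$.
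\end{enumerate}
\end{lemma}

Part (e) is a form of the Key Lemma of \cite{ACD}; compare \cite[Th\'eor\`eme 4.5.5]{Z}.

\begin{proof}
If $1\ne x\in C_p$ and $x^g\in C_p$, then $g\in N_p$. This gives (a) and the second half of (c). The first half of (c) holds because $q^d=qd^2$ for $q\in L_p$ and $d\in C_p$.

(b) If $pq\in C_k$, then $p$ and $q$ lie in $N_k$, since they invert $pq$. They lie in the same coset of $C_k$, and this coset is $L_k$ because $C_k$ has only one involution. The converse is clear.

(d) Let $u$ be non-toral. By (a), $C_G(u)$ has no involution. So squaring is injective, hence surjective, on $Z(C_G(u))$, and $u$ has a square root $s$ there. Any square root $s'$ of $u$ lies in $C_G(u)$, so $(s's^{-1})^2=1$ and $s'=s$.

(e) The involution $p$ normalises $A$. By (a), the nontrivial elements of $A$ are non-toral and $C_A(p)=1$. Let $1\ne v\in A$. Then $(v^p)^{-1}v$ is a nontrivial element of $A$ inverted by $p$. By uniqueness, its square root $s$ is centralised by $u$ and inverted by $p$. Now $(vs^{-1})^p=vs^{-2}s=vs^{-1}$, so $v=s$. Hence $p$ inverts $A$, and $A$ is abelian. For the same reason $C_G(v)$ is abelian. It contains $A$, so it centralises $u$ and equals $A$.
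\end{proof}

The rank formula below is proved in \cite{ACD}, following earlier work of Deloro. The use of square roots comes from \cite{BBC}; see also \cite[Proposition 1]{DW}.

\begin{lemma}\label{rank}
We have $G=NI$. For generic $q\in I$ the element $iq$ is toral. Moreover $\RM(I)=2c$ and $\RM(G)=3c$.
\end{lemma}

\begin{proof}
For $g\in G$, the element $ii^g$ has a square root $s\ne i$ inverted by $i$. Indeed, take $s=1$ if $ii^g=1$, take $s\in C_k$ if $1\ne ii^g\in C_k$, and take the unique square root if $ii^g$ is non-toral. Then $i^s=is^2=i^g$, so $g\in Ns=N\,is$, and $is\in I$.

On $Y=\{g: ii^g\text{ is non-toral}\}$, the root $s=s(g)$ is a definable function of $i^g$. Put $Y_0=\{g\in Y:g\in Cs(g)\}$. For $k\in L_i$ we have $s(kg)=s(g)$, so $Y=Y_0\sqcup kY_0$. As $G$ is connected, $Y$ is not generic. Hence $iq$ is toral for generic $q\in I$.

By Lemma \ref{basic}(b), the involutions $q\ne i$ with $iq$ toral form the disjoint union of the sets $L_k\setminus\{i\}$ for $k\in L_i$. Therefore $\RM(I)=2c$, and $\RM(G)=\RM(I)+\RM(N)=3c$.
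\end{proof}

\section{A product on conjugacy classes}\label{product}

\begin{notation}
Write $[g]$ for the conjugacy class of $g$ in $G$, and $\Gamma$ for the set of classes of toral elements.
\end{notation}

By Lemma \ref{basic}(c), $\Gamma$ is the quotient of $C$ by inversion. It has rank $c$ and Morley degree $1$.

\begin{definition}
For $\alpha,\beta\in\Gamma$, choose $p\in I$, $q\in L_p$, $a\in\alpha\cap C_p$ and $b\in\beta\cap C_q$. Put
\[\alpha*\beta=[ab].\]
\end{definition}

This does not depend on the choices. The pairs $(p,q)$ are all conjugate by Lemma \ref{basic}(c). For a given pair, $a$ and $b$ are determined up to inversion, and each of $p,q$ inverts one of them while fixing the other.

We have $\alpha*[1]=\alpha$, and $\alpha*\beta=\beta*\alpha$ because $ab$ and $ba$ are conjugate. The class $\alpha*\beta$ need not belong to $\Gamma$.

\begin{remark}
In $\SO_3(\mathbb R)$, the product of rotations through angles $2\theta$ and $2\varphi$ about perpendicular axes has angle $2\psi$, where $\cos\psi=\cos\theta\cos\varphi$. This is the spherical Pythagorean theorem. In $\PGL_2(K)$, the function $\operatorname{tr}^2/(4\det)$ likewise turns $*$ into multiplication in $K$. These examples serve only as motivation.
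\end{remark}

Fix $k\in L_i$ and put $j=ik$, so that $j\in L_i\cap L_k$. We shall use the factorisation
\begin{equation}\label{factor}
xb=(xj)(jb),\qquad xj\in L_i,\quad jb\in L_k\qquad(x\in C,\ b\in C_k).
\end{equation}

\begin{lemma}\label{defined}
For generic $(\alpha,\beta)\in\Gamma^2$, we have $\alpha*\beta\in\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{rank} and conjugacy, the involutions $q\ne k$ with both $iq$ and $kq$ toral form a set of rank $2c$. For such a $q$, let $l$ be the element of $L_k\cap L_q$. Put $b=jl\in C_k$ and $e=(kl)q\in C_l$. Then $be=iq$, so $[b]*[e]=[iq]\in\Gamma$.

The definable map $q\mapsto([b],[e])$ is at most four-to-one. Indeed, $[b]$ leaves at most two choices for $b$, each determines $l$, and then $[e]$ leaves at most two choices for $e$. So its image has rank $2c$.
\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
Let $\alpha,\beta,\beta'\in\Gamma$ with $\alpha\ne[1],[i]$. If $\alpha*\beta=\alpha*\beta'\in\Gamma$, then $\beta=\beta'$.
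\end{lemma}

\begin{proof}
Choose $x\in\alpha\cap C$, $b\in\beta\cap C_k$ and $b'\in\beta'\cap C_k$. Put $r=xj$, $l=jb$ and $l'=jb'$. By \eqref{factor}, $rl$ and $rl'$ are conjugate nontrivial toral elements, say $rl\in C_p$ and $rl'\in C_{p'}$. Then $p\in L_r\cap L_l$ and $p'\in L_r$.

Choose $d\in C_r$ with $p^d=p'$. The elements $(rl)^d=rl^d$ and $rl'$ of $C_{p'}$ are conjugate, hence equal or mutually inverse. Since $r$ inverts $C_{p'}$, we may replace $d$ by $dr$ if necessary and assume $l^d=l'$. The involution $t=pd\in L_r$ then exchanges $l$ and $l'$.

If $l=l'$, we are done. Otherwise $t$ inverts $ll'\in C_k\setminus\{1\}$, so $t\in N_k$. Also $t\ne k$, because $k$ centralises $l$. Thus $t$ and $i$ both lie in $L_r\cap L_k$. Since $x\ne i$, we have $r\ne k$, and so $t=i$. Therefore $l'=l^i$, that is, $b'=b^{-1}$.
\end{proof}

The next lemma is a group-theoretic form of the theorem of the three perpendiculars. It is essential that $u$ does not depend on $x$.

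\begin{lemma}[Associativity]\label{assoc}
For $\beta,\gamma\in\Gamma$ there is $u\in\beta*\gamma$, inverted by $i$, such that:
\begin{enumerate}
\item[(a)] $u\ne1$ if $\beta\ne[1]$;
\item[(b)] $[xu]=([x]*\beta)*\gamma$ for every $x\in C$ with $[x]*\beta\in\Gamma$;
\item[(c)] if $u$ is toral, then $[xu]=[x]*[u]$ for every $x\in C$.
\end{enumerate}
In particular, $(\alpha*\beta)*\gamma=\alpha*(\beta*\gamma)$ whenever $\alpha$, $\alpha*\beta$ and $\beta*\gamma$ lie in $\Gamma$.
\end{lemma}

\begin{proof}
Choose $b\in\beta\cap C_k$, put $l=jb\in L_k$, and choose $e\in\gamma\cap C_l$. Let $u=be$, which lies in $\beta*\gamma$. Since $iu=(kl)e\in L_l$ is an involution, $i$ inverts $u$. Part (a) holds because $C_k\cap C_l=1$.

If $xb=(xj)l$ is toral, it lies in $C_p$ for some $p\in L_l$. This follows from Lemma \ref{basic}(b) when $xb\ne1$, and is trivial otherwise. Hence $[xu]=[(xb)e]=[xb]*\gamma$, which is (b). Similarly, if $u=i(iu)$ is toral, it lies in $C_p$ for some $p\in L_i$, which gives (c).
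\end{proof}

\section{Finding a subgroup normalised by $C$}\label{borel}

\begin{proposition}\label{unipotent}
There is a non-toral element $u$, inverted by $i$, such that $xu$ is conjugate to $x$ for generic $x\in C$.
\end{proposition}

\begin{proof}
Call $\alpha\in\Gamma\setminus\{[1],[i]\}$ \emph{regular} if $\alpha*\beta\in\Gamma$ for generic $\beta\in\Gamma$. The regular classes form a definable set, which is generic by Lemma \ref{defined}. For regular $\alpha$, Lemma \ref{cancel} shows that $\beta\mapsto\alpha*\beta$ is a definable injection from a generic subset of $\Gamma$ into $\Gamma$. Hence
\[R=\{(\alpha,\alpha*\beta):\alpha\text{ regular},\ \beta\in\Gamma,\ \alpha*\beta\in\Gamma\}\]
is generic in $\Gamma^2$. As $\Gamma^2$ has Morley degree $1$, the set $R$ meets its transpose outside the diagonal. So there are distinct regular classes $\alpha,\delta$, and classes $\beta,\gamma\in\Gamma$, with
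\[\alpha*\beta=\delta,\qquad\delta*\gamma=\alpha.\]
Let $u$ be given by Lemma \ref{assoc} for $\beta$ and $\gamma$. Since $\alpha\ne\delta$, we have $\beta\ne[1]$, so $u\ne1$.

For generic $\varepsilon\in\Gamma$, both $\xi=\varepsilon*\alpha$ and $\varepsilon*\delta$ lie in $\Gamma$, by regularity and commutativity. Associativity gives
\[\xi*\beta=\varepsilon*(\alpha*\beta)=\varepsilon*\delta\in\Gamma,
\qquad(\xi*\beta)*\gamma=\varepsilon*(\delta*\gamma)=\xi.\]
By cancellation, the classes $\xi$ so obtained form a generic subset of $\Gamma$. Lemma \ref{assoc}(b) now gives $[xu]=[x]$ for generic $x\in C$.

If $u$ were toral, Lemma \ref{assoc}(c) would give $[x]*[u]=[x]=[x]*[1]$ for generic $x$. Then $u=1$ by cancellation, a contradiction.
\end{proof}

\begin{remark}
This is the step that fails in $\SO_3(\mathbb R)$. There a product of perpendicular rotations has angle at least that of each factor, so $R$ meets its transpose only on the diagonal.
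\end{remark}

\begin{proposition}\label{normalised}
For $u$ as in Proposition \ref{unipotent}, the group $C$ normalises $A=C_G(u)$.
\end{proposition}

\begin{proof}
Let $x\in C\setminus\{i\}$ be such that $xu$ is conjugate to $x$. Since $G=NI$, there is an involution $t$ with $xu=tx^{-1}t$ or $xu=txt$.

Suppose that $xu=tx^{-1}t$. Then $v=x^{-1}t$ is a square root of $u$, so $v\in A\setminus\{1\}$. By Lemma \ref{basic}(a) and (e), $v$ is non-toral and $iv$ is an involution. But $(iv)t=ix^{-1}\in C\setminus\{1\}$, so $t\in L_i$ by Lemma \ref{basic}(b). Then $v\in N$ is toral, a contradiction.

Hence $xu=txt$, that is, $u=t^xt$. Here $t\ne i$ because $u\ne1$. The involutions $i$, $t$ and $t^x$ all invert $u$, so $it$ and $(it)^x=it^x$ are nontrivial elements of $A$. By Lemma \ref{basic}(e),
\[A^x=C_G(it)^x=C_G(it^x)=A.\]
Thus the definable subgroup $N_C(A)$ is generic in the connected group $C$, and so equals $C$.
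\end{proof}

\section{The classification theorem}\label{classification}

We now have a nontrivial definable abelian group $A$, normalised by $C$ and inverted by $i$, whose nontrivial elements are non-toral. It remains to show that $G$ acts on $G/AC$ as $\PGL_2(K)$ acts on the projective line. The last two steps below are the classical argument for sharply $3$-transitive groups with abelian two-point stabilisers; compare \cite{Tits}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $B=A\rtimes C$. By Lemma \ref{basic}(a), $C$ acts freely on $A\setminus\{1\}$, so $\RM(B)\ge2c$. For $1\ne a\in C$, the endomorphism $v\mapsto a^{-1}a^v$ of $A$ is injective, hence surjective. So every element of $aA$ is $A$-conjugate to $a$, and $B\setminus A$ consists of toral elements. Also $B\cap N=C$, since $A\cap N=1$.

Let $G$ act on the left on $\Omega=G/B$. As $B\neq G$, this set is infinite. It has Morley degree $1$, and rank at most $c$ by Lemma \ref{rank}. The points $\infty=B$ and $0=kB$ are distinct, fixed by $C$, and exchanged by $k$.

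\emph{The group $C$ acts regularly on $\Omega\setminus\{0,\infty\}$.}
Suppose that $1\ne x\in C$ fixes $gB$. Then $x^g\in B\setminus A$, so $x^g\in C^v$ for some $v\in A$. Hence $g\in Nv$ and $gB\in\{0,\infty\}$. So $C$ acts freely on $\Omega\setminus\{0,\infty\}$. Each orbit there has rank $c$ and is therefore generic, so there is only one.

\emph{The group $A$ acts regularly on $\Omega\setminus\{\infty\}$.}
Suppose that $1\ne v\in A$ fixes $0$. Then $v^k$ is a non-toral element of $B$, so $v^k\in A$ and $vv^k\in C_A(k)=1$. Thus both $k$ and $i$ invert $v$, and the involution $ik$ centralises it, contrary to Lemma \ref{basic}(a). So $A$ acts freely on the orbit $A\cdot0$. This orbit is $C$-invariant, is larger than $\{0\}$, and omits $\infty$. It therefore equals $\Omega\setminus\{\infty\}$.

\emph{The field.}
Identify $A$ with $\Omega\setminus\{\infty\}$ by $v\mapsto v\cdot0$, and write it additively. Then $A$ acts by translations, while $C$ acts by automorphisms and is regular on $A\setminus\{0\}$. The subring $K$ of $\operatorname{End}(A)$ generated by $C$ is commutative. Fix $v_0\in A\setminus\{0\}$. An element of $K$ that kills $v_0$ kills $Cv_0$, so it is zero. Evaluation at $v_0$ is thus injective on $K$, and it already maps $C\cup\{0\}$ onto $A$. Hence $K=C\cup\{0\}$ is an infinite definable field. It is algebraically closed by Fact \ref{macintyre}, and its characteristic is not $2$ because $K^\times$ has an involution.

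\emph{The action.}
Evaluation at $v_0$ identifies $\Omega$ with $K\cup\{\infty\}$. The group $B$ acts faithfully, as the group of all maps $z\mapsto az+b$ with $a\ne0$. In particular $G$ acts faithfully, since the kernel lies in $B$. As $C$ is transitive on $K^\times$, some $w\in Ck$ fixes the point $1$. This element exchanges $0$ and $\infty$ and inverts $C$, so
\[w(a)=wa(1)=a^{-1}w(1)=a^{-1}\qquad(a\in K^\times).\]
Since $B$ is transitive on $K$, we have $G=B\cup BwB$. Therefore $G$ is the permutation group generated by the affine maps and $z\mapsto1/z$, which is $\PGL_2(K)$.
\end{proof}

We close with a consequence anticipated in \cite{DW}. The configuration $\mathrm{CiBo}_2$ of \cite{DJ} cannot occur when distinct connected centralisers of involutions intersect trivially. Our argument uses that assumption throughout and says nothing about $\mathrm{CiBo}_2$ without it.

\end{document}
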